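\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sb}{\bar{\mathcal{S}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\JJ}{\mathrm{J}}
\newcommand{\MNA}{\mathrm{M}^{\mathrm{NA}}}
\newcommand{\JNA}{\mathrm{J}^{\mathrm{NA}}}

\begin{document}

\title[K-energy bounds and transcendental K-stability]{A short proof that
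K-energy bounds imply K-stability for transcendental classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sj\"ostr\"om Dyrefelt and Dervan--Ross
that a K\"ahler class is K-semistable if its K-energy is bounded below, and
uniformly K-stable if its K-energy is coercive. The proof works with smooth
forms on one resolution of the given test configuration. The Leibniz rule
takes care of the multiplicities of the central fiber, and Green's formula in
the plane gives the conclusion. Semistable reduction, base change, perturbation
of the class, Deligne functionals and geodesic rays are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(X,\omega)$ be a compact connected K\"ahler manifold and let
$\alpha:=[\omega]\in H^{1,1}(X,\R)$, a class which need not be rational. The
Yau--Tian--Donaldson problem asks how the existence of a constant scalar
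curvature K\"ahler (cscK) metric in $\alpha$ is related to the stability of
$(X,\alpha)$. In one direction the link is the following theorem on the Mabuchi
functional $\MM$, due to Sj\"ostr\"om Dyrefelt \cite[Theorem A]{SD} and,
independently, to Dervan and Ross \cite{DervanRoss}. The purpose of this note
is to give it a simpler proof.

\begin{thmx}\label{thmA}
Let $\alpha$ be any K\"ahler class on $X$.
\begin{enumerate}
\item[(i)] If $\MM$ is bounded below, then $(X,\alpha)$ is K-semistable.
\item[(ii)] If $\MM$ is coercive, then $(X,\alpha)$ is uniformly K-stable.
\end{enumerate}
More precisely, suppose that $\MM\geq\delta\JJ-C$ on all K\"ahler potentials,
with $\delta\geq0$ and $C\in\R$. Then every relatively K\"ahler cohomological
test configuration $(\cX,\cA)$ for $(X,\alpha)$ satisfies
\[
\DF(\cX,\cA)\geq\MNA(\cX,\cA)\geq\delta\,\JNA(\cX,\cA).
\]
\end{thmx}

\noindent The definitions are those of \cite{SD} and are recalled in Sections
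\ref{sec:prelim} and \ref{sec:tc}. In particular, $\cX$ may be singular and its
central fiber may be non-reduced.

When $\alpha$ contains a cscK metric, $\MM$ is bounded below \cite{BB}, and it
is coercive if in addition $\mathrm{Aut}_0(X)$ is trivial \cite{BDL,DaRu}. As
in \cite{SD,DervanRoss}, these results combine with Theorem \ref{thmA} to give
the following statement. For polarised manifolds its first part is due to
Donaldson \cite{Don}.

\begin{cor}
If $\alpha$ contains a cscK metric, then $(X,\alpha)$ is K-semistable. If
moreover $\mathrm{Aut}_0(X)$ is trivial, then $(X,\alpha)$ is uniformly
K-stable.
\end{cor}

\noindent For the converse of the second assertion, see the recent preprint of
Trusiani \cite{Tru}.

\subsection{A Kempf--Ness type inequality}
Theorem \ref{thmA} is usually derived from a formula for the slope of $\MM$
along a ray. An inequality is enough, and it only has to hold on average over
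circles. For a continuous function $u$ on $\C$ we write
\[
\langle u\rangle_t:=\frac1{2\pi}\int_0^{2\pi}u(e^{t/2+i\sigma})\,d\sigma
\]
for its mean over the circle $|w|^2=e^t$. The fibers of a test configuration
other than the central one are copies of $X$ indexed by $w\in\C$. Restricting a
relatively K\"ahler form to them gives K\"ahler potentials $\varphi_w$ on $X$
(Lemma \ref{lem:potentials}).

\begin{thmx}\label{thmB}
Let $(\cX,\cA)$ be a relatively K\"ahler cohomological test configuration for
$(X,\alpha)$, with potentials $(\varphi_w)_{w\in\C}$ as above. For every
$\delta\in\R$,
\[
\limsup_{t\to+\infty}\frac{\langle(\MM-\delta\JJ)(\varphi_w)\rangle_t}{t}
\leq\MNA(\cX,\cA)-\delta\,\JNA(\cX,\cA).
\]
\end{thmx}

\subsection{Relation to earlier work}
The proofs in \cite{SD} and \cite{DervanRoss} first replace the test
configuration by a better one. They resolve it equivariantly and perturb the
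class to restore positivity. They then use a base change to reach a smooth
total space with reduced central fiber, and they follow the invariants through
each operation. In \cite{SD} the base change can be skipped for part (i), which
follows from an upper bound for the slope by $\DF$. The slope $\MNA$ needed for
part (ii) is obtained there from semistable reduction and an estimate for the
volumes of degenerating fibers. That estimate comes from Boucksom, Hisamoto and
Jonsson \cite{BHJ2}, who treat polarised manifolds with Deligne pairings on
normal crossing models.

We keep three ideas from this literature. The first is to compare the volume
forms of the fibers with a smooth volume form on the total space. It goes back
to Tian \cite{Tian} and is used in \cite{PRS,DervanRoss}; the one-sided form in
\cite[Section 5.1]{SD} is the closest to ours. The second is that the
comparison should be made on the \emph{logarithmic} relative canonical bundle,
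as in \cite{BHJ1,BHJ2}. The third is to read off intersection numbers from
$dd^c$ of a fiber integral by Green's formula, as in \cite[Section 4]{SD}.

What we add is that these ideas prove the whole theorem directly, with none of
the reductions above. On any resolution, the Leibniz rule shows that the
differential of the projection to $\PP$ vanishes along the divisor that
accounts for $\DF-\MNA$. This gives the bound by $\MNA$ at once (Lemma
\ref{lem:key}). That lemma assumes nothing about the shape of the central fiber
or about positivity along it, so there is no need for normal crossings, base
change or perturbation. Next, a telescoping sum replaces the calculus of
Deligne functionals and compatible rays. Finally, taking means over circles
removes every use of the $\C^*$-action.

Apart from basic calculus on complex manifolds, we use only the Chen--Tian
formula, which is checked below, and the resolution of singularities on which
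the invariants are defined. We do not reprove the exact slope formula
\cite[Theorem C]{SD}, since Theorem \ref{thmA} does not require it.

\subsection{Structure of the paper}
Sections \ref{sec:prelim} and \ref{sec:tc} recall the functionals and the
invariants, and construct the potentials $\varphi_w$. Section \ref{sec:proof}
contains the proofs of Theorems \ref{thmB} and \ref{thmA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Let $n:=\dim X$ and $dd^c:=\frac{i}{2\pi}\partial\bar\partial$. For a smooth
positive volume form $\Lambda$ on a complex manifold, set
$\Ric(\Lambda):=-dd^c\log\Lambda$, where $\Lambda$ is identified with its
density in holomorphic coordinates. Then $-\Ric(\Lambda)$ represents the
canonical class. For a K\"ahler form we write $\Ric(\omega):=\Ric(\omega^n)$,
and $\mathcal S(\omega):=n\,\Ric(\omega)\wedge\omega^{n-1}/\omega^n$ is its
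scalar curvature. We put
\[
V:=\int_X\omega^n,\qquad \Sb:=V^{-1}\int_X\mathcal S(\omega)\,\omega^n,
\]
and denote by
$\cH:=\{\varphi\in\mathcal C^\infty(X):\omega_\varphi:=\omega+dd^c\varphi>0\}$
the space of K\"ahler potentials.

\subsection{Energy functionals and the Chen--Tian formula}
For $\varphi\in\cH$ set
\begin{align*}
\EE(\varphi)&:=\frac1{(n+1)V}\sum_{j=0}^{n}
 \int_X\varphi\,\omega_\varphi^j\wedge\omega^{n-j},\\
\EE^{\Ric}(\varphi)&:=\frac1V\sum_{j=0}^{n-1}
 \int_X\varphi\,\Ric(\omega)\wedge\omega_\varphi^j\wedge\omega^{n-1-j},\\
\JJ(\varphi)&:=\frac1V\int_X\varphi\,\omega^n-\EE(\varphi).
\end{align*}
The \emph{Mabuchi functional}, or \emph{K-energy}, is determined by $\MM(0)=0$
and by its first variation
$V^{-1}\int_X\dot\varphi\,(\Sb-\mathcal S(\omega_\varphi))\,\omega_\varphi^n$.
The Chen--Tian formula \cite{Chen} states that
\begin{equation}\label{eq:CT}
\MM(\varphi)=\Sb\,\EE(\varphi)-\EE^{\Ric}(\varphi)
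+\frac1V\int_X\log\Big(\frac{\omega_\varphi^n}{\omega^n}\Big)\,\omega_\varphi^n.
\end{equation}
Indeed, both sides vanish at $0$. After integration by parts, the first
variations of the three terms on the right are the integrals of
$V^{-1}\dot\varphi$ against
\[
\Sb\,\omega_\varphi^n,\qquad
-n\,\Ric(\omega)\wedge\omega_\varphi^{n-1},\qquad
n\,\big(\Ric(\omega)-\Ric(\omega_\varphi)\big)\wedge\omega_\varphi^{n-1},
\]
and these add up to $(\Sb-\mathcal S(\omega_\varphi))\,\omega_\varphi^n$.

We call $\MM$ \emph{coercive} if $\MM\geq\delta\JJ-C$ on $\cH$ for some
$\delta,C>0$.

\section{Cohomological test configurations and K-stability}\label{sec:tc}

\subsection{Test configurations}
Let $\tau$ be the standard coordinate on $\PP$. We identify
$\PP\setminus\{0\}$ with $\C$ by means of $w:=1/\tau$.

\begin{mydef}[\cite{SD}]\label{def:tc}
A \emph{cohomological test configuration} $(\cX,\cA)$ for $(X,\alpha)$ is given
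by
\begin{itemize}
\item a normal compact K\"ahler space $\cX$ with a $\C^*$-action and a flat
equivariant morphism $\pi:\cX\to\PP$, with central fiber $\cX_0:=\{\tau=0\}$;
\item an equivariant isomorphism
$\cX\setminus\cX_0\simeq X\times(\PP\setminus\{0\})=X\times\C$ over the base;
\item an invariant Bott--Chern class $\cA\in H^{1,1}_{\mathrm{BC}}(\cX,\R)$
which restricts to $p_1^*\alpha$ on $X\times\C$, where $p_1$ is the projection
to $X$.
\end{itemize}
It is \emph{relatively K\"ahler} if $\cA+\pi^*[\eta]$ is a K\"ahler class for
some K\"ahler form $\eta$ on $\PP$.
\end{mydef}

By Hironaka's theorem (see \cite{BM}), a reduced compact complex space has a
resolution which is an isomorphism over its smooth locus. We apply this to the
graph of the canonical bimeromorphic map $\cX\dashrightarrow X\times\PP$. The
result is a compact complex manifold $\cY$ with bimeromorphic morphisms
\[
\cX\xleftarrow{\ \nu\ }\cY\xrightarrow{\ \mu\ }X\times\PP,
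\]
both of which are isomorphisms over $\PP\setminus\{0\}$. We fix any such $\cY$
and identify $\cY\setminus\cY_0$ with $X\times\C$. Functions, forms and classes
on $X$, $\PP$ and $\cX$ are pulled back to $\cY$ without change of notation. In
particular, $\omega$ and $\eta$ are smooth forms on all of $\cY$. Writing
$\cY_0=\sum_ib_iE_i$ with distinct prime divisors $E_i$, we set
\[
R:=\cY_0-\cY_{0,\mathrm{red}}=\sum_i(b_i-1)E_i .
\]

\subsection{The Donaldson--Futaki invariant and K-stability}
The invariants of $(\cX,\cA)$ are the following intersection numbers on $\cY$:
\begin{align*}
V\,\DF(\cX,\cA)&:=\frac{\Sb}{n+1}(\cA^{n+1})+(K_{\cY/\PP}\cdot\cA^n),\\
V\,\MNA(\cX,\cA)&:=\frac{\Sb}{n+1}(\cA^{n+1})
 +\big((K_{\cY/\PP}-R)\cdot\cA^n\big),\\
V\,\JNA(\cX,\cA)&:=(\cA\cdot\alpha^n)-\frac1{n+1}(\cA^{n+1}).
\end{align*}
By the projection formula they do not depend on $\cY$, and they agree with
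those of \cite{SD}, where the first two are written on $\cX$. Here one uses
that $\nu$-exceptional divisors have zero intersection with $\cA^n$, and that
$\nu_*R=\cX_0-\cX_{0,\mathrm{red}}$ because $\cX$ is normal.

\begin{mydef}
The pair $(X,\alpha)$ is \emph{K-semistable} if $\DF\geq0$ on all relatively
K\"ahler cohomological test configurations. It is \emph{uniformly K-stable} if
there is a $\delta>0$ such that $\MNA\geq\delta\JNA$ on all of them.
\end{mydef}

\noindent Variants of the second condition allow an additive constant
\cite{SD} or use $\DF$ in place of $\MNA$ \cite{DervanRoss}. The inequalities
of Theorem \ref{thmA} cover both.

\subsection{The potentials of a test configuration}

\begin{lem}\label{lem:potentials}
Let $(\cX,\cA)$ be relatively K\"ahler. Then $\cA$ is represented on $\cY$ by a
smooth closed real $(1,1)$-form $\Omega$ such that
\begin{equation}\label{eq:Phi}
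\Omega=\omega+dd^c\Phi\quad\text{on }X\times\C,
\end{equation}
where $\Phi$ is smooth and $\varphi_w:=\Phi(\cdot,w)\in\cH$ for all $w\in\C$.
Moreover, $\DF(\cX,\cA)\geq\MNA(\cX,\cA)$.
\end{lem}

\begin{proof}
Take a K\"ahler form $\Omega'$ on $\cX$ in the class $\cA+[\eta]$ and put
$\Omega:=\Omega'-\eta$ on $\cY$. Equation \eqref{eq:Phi} restates the condition
on the Bott--Chern class in Definition \ref{def:tc}. The form $\eta$ vanishes
on fibers. Hence $\omega_{\varphi_w}=\Omega'|_{X\times\{w\}}>0$, and also
\[
V(\DF-\MNA)=(R\cdot\cA^n)=\sum_i(b_i-1)\int_{E_i}(\Omega')^n\geq0.\qedhere
\]
\end{proof}

\begin{rem}
The definition in \cite{DervanRoss} only asks that $\cA$ restrict to $\alpha$
on each fiber $X\times\{w\}$. This also gives \eqref{eq:Phi}. By the K\"unneth
formula and the $dd^c$-lemma for currents on $X\times\PP$, we have
$\mu_*\Omega=\omega+a[\tau=0]+dd^c\Phi$ for some $a\in\R$ and some distribution
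$\Phi$. By elliptic regularity, $\Phi$ is smooth on $X\times\C$.
\end{rem}

\section{Asymptotics for the K-energy}\label{sec:proof}

\noindent Let $\Omega$, $\Phi$ and $\varphi_w$ be as in Lemma
\ref{lem:potentials}.

\subsection{An upper bound for the volume forms of the fibers}

\begin{lem}\label{lem:key}
There is a function $G\in\mathcal C^\infty(X\times\C)$ such that
\begin{enumerate}
\item[(a)] $\log(\omega_{\varphi_w}^n/\omega^n)\leq G(\cdot,w)$ for all
$w\in\C$;
\item[(b)] $dd^cG-\Ric(\omega)$ extends to a smooth closed form $\theta$ on
$\cY$ which represents the class of $K_{\cY/\PP}-R$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be the canonical section of $\mathcal O_{\cY}(R)$. Fix a smooth
Hermitian metric on this bundle, with curvature form $\theta_R$, so that
$dd^c\log|s|^2=-\theta_R$ on $X\times\C$.

Near a point of $\cY_0$ we have $\tau=g\prod_if_i^{b_i}$, where $g$ is a unit
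and $f_i$ is a local equation of $E_i$. By the Leibniz rule,
\[
d\tau=\Big(\prod_if_i^{b_i-1}\Big)\gamma
\]
for a holomorphic $1$-form $\gamma$. The product in parentheses is a local
equation of $R$, and $\eta$ is a smooth multiple of $i\,d\tau\wedge d\bar\tau$.
Therefore $|s|^{-2}\eta$ extends to a smooth form on $\cY$. As $\cY$ is
compact, it carries a smooth positive volume form $\Lambda$ with
$\Omega^n\wedge|s|^{-2}\eta\leq\Lambda$. Define $G$ on $X\times\C$ by
\begin{equation}\label{eq:G}
e^G\,\omega^n\wedge\eta=|s|^2\Lambda .
\end{equation}

Wedging with $\eta$ kills all terms that contain $dw$ or $d\bar w$. Thus
$\omega_{\varphi_w}^n\wedge\eta=\Omega^n\wedge\eta\leq e^G\omega^n\wedge\eta$,
which is (a). Applying $dd^c\log$ to \eqref{eq:G} gives
\[
dd^cG-\Ric(\omega)=-\Ric(\Lambda)+\Ric(\eta)-\theta_R .
\]
The three terms on the right are smooth and closed on $\cY$. They represent
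$K_{\cY}$, $-K_{\PP}$ and $-R$ respectively, which proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
On $X\times\C$, consider the forms
$P_k:=\Phi\sum_{j=0}^{k-1}\Omega^j\wedge\omega^{k-1-j}$. Since
$dd^c\Phi=\Omega-\omega$, the sum telescopes when we apply $dd^c$:
\begin{equation}\label{eq:tel}
dd^cP_k=\Omega^k-\omega^k .
\end{equation}
Define a smooth $(n,n)$-form $T$ on $X\times\C$ and a smooth function $u$ on
$\C$ by
\[
T:=G\,\Omega^n-\Ric(\omega)\wedge P_n+\frac{\Sb+\delta}{n+1}\,P_{n+1}
-\delta\,\Phi\,\omega^n,\qquad
u(w):=\frac1V\int_{X\times\{w\}}T .
\]
By the definitions of the functionals,
\[
u(w)=\frac1V\int_XG(\cdot,w)\,\omega_{\varphi_w}^n
+\big(\Sb\,\EE-\EE^{\Ric}-\delta\JJ\big)(\varphi_w).
\]
Hence \eqref{eq:CT} and Lemma \ref{lem:key}(a) give
\begin{equation}\label{eq:major}
(\MM-\delta\JJ)(\varphi_w)\leq u(w)\qquad\text{for all }w\in\C .
\end{equation}

The forms $\omega^{n+1}$ and $\Ric(\omega)\wedge\omega^n$ vanish, because they
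come from $X$ and have degree $2n+2$. So \eqref{eq:tel} and Lemma
\ref{lem:key}(b) give
\[
dd^cT=\theta\wedge\Omega^n+\frac{\Sb+\delta}{n+1}\,\Omega^{n+1}
-\delta\,\Omega\wedge\omega^n=:\Theta .
\]
The closed forms $\theta$, $\Omega$ and $\omega$ are smooth on all of $\cY$,
and they represent $K_{\cY/\PP}-R$, $\cA$ and $\alpha$. Thus $\Theta$ is smooth
on $\cY$, and
\[
\frac1V\int_{\cY}\Theta=\MNA(\cX,\cA)-\delta\,\JNA(\cX,\cA).
\]

Finally, we apply Green's formula on the disc $D_t:=\{|w|^2\leq e^t\}$. Since
integration over the compact fiber $X$ commutes with $dd^c$, we get
\[
\frac{d}{dt}\langle u\rangle_t=\int_{D_t}dd^cu
=\frac1V\int_{X\times D_t}\Theta .
\]
As $t\to+\infty$, the sets $X\times D_t$ exhaust $\cY\setminus\cY_0$, which has
full measure in $\cY$. The derivative therefore tends to
$V^{-1}\int_{\cY}\Theta$, and so does $\langle u\rangle_t/t$. Together with
\eqref{eq:major}, this proves the theorem. \qed

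\subsection{Proof of Theorem \ref{thmA}}
Suppose that $\MM-\delta\JJ\geq-C$ on $\cH$, and let $(\cX,\cA)$ be relatively
K\"ahler. The left-hand side in Theorem \ref{thmB} is then non-negative, so
$\MNA(\cX,\cA)\geq\delta\,\JNA(\cX,\cA)$. By Lemma \ref{lem:potentials} we also
have $\DF(\cX,\cA)\geq\MNA(\cX,\cA)$. The case $\delta=0$ is (i), and the case
$\delta>0$ is (ii). \qed

\begin{rem}
This section uses neither the $\C^*$-action nor a K\"ahler metric on $\cY$. Let
$\cY$ be any compact complex manifold with a bimeromorphic morphism to
$X\times\PP$ which is an isomorphism over $X\times\C$. Let $\Omega$ be any
smooth closed real $(1,1)$-form on $\cY$ which satisfies \eqref{eq:Phi} with
all $\varphi_w\in\cH$. Then the same proof shows that $\MM\geq\delta\JJ-C$
implies $\MNA\geq\delta\JNA$ for $(\cY,[\Omega])$. For polarised manifolds,
stability with respect to degenerations without a $\C^*$-action is studied by
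Dervan and Reboulet \cite{DeRe}, following Donaldson and Wang.
\end{rem}

\end{document}
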